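\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\G}{\mathbb{G}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\der}{\partial}
\newcommand{\ep}{\varepsilon}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{Cor}{Corollary}[section]
\numberwithin{equation}{section}

\begin{document}

\title[Singular sets of h-convex functions]
{Singular sets of h-convex functions in stratified groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $u$ be h-convex on a stratified group of any step and of homogeneous
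dimension $Q$. We prove that the set where the h-subdifferential of $u$ has
dimension at least $k$ has $\sigma$-finite $(Q-k)$-dimensional Hausdorff
measure, is rectifiable, and satisfies a sharp covering estimate.
We also show that every h-subdifferential supports $u$ to first order in all
directions, and that second order rectifiability of singular sets fails in the
Heisenberg group.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A function on an open set $\Omega$ of a stratified group
$\G=H_1\oplus\cdots\oplus H_\iota$ is \emph{h-convex} if it is convex on every
horizontal segment of $\Omega$. The notion is due to Danielli, Garofalo and
Nhieu \cite{DGN} and to Lu, Manfredi and Stroffolini \cite{LMS}. The
\emph{h-subdifferential} $\der_Hu(x)$ is the set of $p\in H_1$ such that
\begin{equation}\label{hsub}
u(xh)\ge u(x)+\lan p,h\ran
\end{equation}
for all $h\in H_1$ for which the segment from $x$ to $xh$ lies in $\Omega$.
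Our notation is collected in Section~\ref{basic}.

Magnani and Scienza \cite{MS} laid the basis of a nonsmooth calculus for these
functions. In particular they proved that $u$ is h-differentiable at $x$ exactly
when $\der_Hu(x)$ is a single point; see also Calogero and Pini \cite{CP}. The
singular set of $u$ is therefore the first of the sets
\[
\Sigma^k(u)=\{x\in\Omega:\ \dim\der_Hu(x)\ge k\},\qquad 1\le k\le m=\dim H_1 .
\]

In $\R^n$ the description of these sets is one of the basic facts about convex
functions. Anderson and Klee \cite{AK} showed that $\Sigma^k(u)$ has
$\sigma$-finite $\cH^{n-k}$ measure. Zaj\'\i\v cek \cite{Zaj} covered it by
Lipschitz graphs of codimension $k$. Alberti, Ambrosio and Cannarsa \cite{AAC}
proved rectifiability together with a uniform measure estimate, and Alberti
\cite{Alb} obtained rectifiability of class $C^2$. Behind these results is the
inequality $\lan p-p',x-x'\ran\ge0$ between subgradients at any two points.

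In a noncommutative group there are two obstacles. First, \eqref{hsub} only
compares points on a common horizontal line, and two singular points are usually
not in this position. Second, flatness does not control measure. Kozhevnikov
\cite{Koz} found regular level sets of $C^1_H$ maps from the first Heisenberg
group to $\R^2$ whose $\cH^2$ measure is not locally finite.

For $k=1$ the question is tied to the jump set of $\nabla_Hu$. In two step groups
this gradient has bounded variation \cite{DGNT}, and Di Marco \cite{DiM} recently
proved the rectifiability of jump sets in great generality. These tools concern
codimension one. For $k\ge2$ we know of no earlier result on the size of
$\Sigma^k(u)$ in a noncommutative group. Our main result settles the question for
all $k$ and all stratified groups.

\begin{teo}[Structure of singular sets]\label{main}
Let $u:\Omega\to\R$ be h-convex and let $1\le k\le m$. Then $\Sigma^k(u)$ has
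$\sigma$-finite $\cH^{Q-k}$ measure. Moreover, there are countably many $C^1_H$
submanifolds of codimension $k$ such that $\cH^{Q-k}$-almost every
$x\in\Sigma^k(u)$ lies on one of them whose tangent group at $x$ is
\[
\big(\der_Hu(x)-\der_Hu(x)\big)^\perp\oplus H_2\oplus\cdots\oplus H_\iota ,
\]
the orthogonal complement being taken in $H_1$.
\end{teo}

This rests on an estimate that is uniform in $u$ and holds at every scale. For
$u$ defined on the ball $B_{0,2}$ and $\ep,r\in(0,1]$, let $\Sigma^k_{\ep,r}(u)$
be the set of $x\in B_{0,1}$ for which there is a $k$-dimensional subspace
$W_x\subset H_1$ with
\[
u(xh)+u(xh^{-1})-2u(x)\ge\ep r\qquad\text{for all } h\in W_x,\ |h|=r .
\]
Let $\Sigma^k_\ep(u)$ be the set of $x\in B_{0,1}$ such that $\der_Hu(x)$ contains
a $k$-dimensional disc of radius $\ep$. It is contained in $\Sigma^k_{\ep,r}(u)$
for every $r$.

\begin{teo}[Covering estimate]\label{cover}
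Let $u$ be h-convex and $1$-Lipschitz on $B_{0,2}$. Then $\Sigma^k_{\ep,r}(u)$ can
be covered by $C\,r^{k-Q}$ balls of radius $r$, where $C$ depends only on $\G$ and
$\ep$. In particular $\cH^{Q-k}\big(\Sigma^k_\ep(u)\big)\le C$.
\end{teo}

The exponent is sharp in every group. Indeed, if $u(x)$ is the norm of the
orthogonal projection of $x$ on a $k$-dimensional subspace of $H_1$, then
$\Sigma^k(u)$ is a subgroup of Hausdorff dimension $Q-k$.

The first obstacle is removed by an inequality between the values of $u$ at two
arbitrary points, Proposition~\ref{twopoint}. Its infinitesimal form says that
\eqref{hsub}, although it only involves horizontal increments, controls all
increments.

\begin{teo}[First order support]\label{frechet}
Let $u:\Omega\to\R$ be h-convex. For every $x\in\Omega$ and every
$p\in\der_Hu(x)$,
\begin{equation}\label{fre}
\liminf_{y\to x}\frac{u(y)-u(x)-\lan p,\pi_1(x^{-1}y)\ran}{d(x,y)}\ge0 .
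\end{equation}
\end{teo}

The class $C^1_H$ in Theorem~\ref{main} cannot be replaced by any
$C^{1,\alpha}_H$. Thus the theorem of \cite{Alb} has no analogue in higher
codimension.

\begin{teo}[Optimal regularity]\label{example}
On the first Heisenberg group there is an h-convex function $u$ such that
$\Sigma^2(u)$ contains a curve $\Gamma$ with $\cH^2(\Gamma)>0$ and
$\cH^2(\Gamma\cap M)=0$ for every $C^{1,\alpha}_H$ submanifold $M$ of codimension
two and every $\alpha\in(0,1]$.
\end{teo}

Theorem~\ref{main} also applies to h-semiconcave functions, that is, to those $v$
for which $C|\pi_1|^2-v$ is h-convex for some $C$. Dragoni, Liu and Zhang
\cite[Theorem 1.1]{DLZ} proved that in two step groups the squared
Carnot-Carath\'eodory distance from the origin is h-semiconcave. The property
passes to infima of left translates, so we obtain the following information on
the singular set studied by Chatzakou \cite{Cha}.

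\begin{Cor}
Let $\G$ have step two and let $A\subset\G$ be closed and nonempty. The set of
points of $\G\setminus A$ where the Carnot-Carath\'eodory distance from $A$ is not
h-differentiable has $\sigma$-finite $\cH^{Q-1}$ measure. Up to a null set, it is
covered by countably many $C^1_H$ hypersurfaces.
\end{Cor}

Let us describe the method. In Section~\ref{action} we maximize an action over
horizontal paths issuing from a point. The maximum, divided by the duration, is
monotone in the duration. When it is almost constant, almost optimal paths are
almost straight, and they remain almost optimal after a bounded number of small
turns. Such turns suffice to make the paths from two nearby points meet, in any
step. This gives the two point inequality, with errors that are square summable
over scales. In Section~\ref{packing} we turn square summable flatness into a
packing estimate, which removes the second obstacle. Section~\ref{singular}
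concludes the proofs. No second order differentiability is used.

Several ideas have Euclidean precedents. The monotonicity is modelled on that of
slopes of infinity subharmonic functions \cite{CEG} and on the convexity criterion
of \cite{ACJS}. Section~\ref{packing} adapts Reifenberg's construction for sets
with holes, as in David and Toro \cite{DT}. The induction on the drop of a
monotone quantity follows the scheme of Naber and Valtorta \cite{NV}.

\section{Basic notions}\label{basic}

We identify $\G$ with its Lie algebra through the exponential map and fix a scalar
product for which the layers $H_s$ are orthogonal. We write $V_s$ for the left
invariant vector fields with value in $H_s$ at the origin, $\delta_r$ for the
dilations, and $Q=\sum_s s\dim H_s$. The projection $\pi_1:\G\to H_1$ satisfies
$\pi_1(xy)=\pi_1(x)+\pi_1(y)$. Lebesgue measure is a Haar measure, and left
invariant fields are divergence free. For $h\in H_1$ and $t\in\R$, the product of
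$x$ and $th$ is written $x\cdot th$.

A \emph{broken line} is a path $\gamma:[0,t]\to\G$ made of finitely many
\emph{segments}, on each of which $\gamma(s)=\gamma(s_i)\cdot(s-s_i)b_i$ with
$b_i\in H_1$. We call $\dot\gamma=b_i$ its velocity and $\int|\dot\gamma|$ its
length. Let $d(x,y)$ be the infimum of the lengths of broken lines from $x$ to
$y$, and let $\|x\|=d(0,x)$. By \cite[Lemma 1.40]{FS}, $d$ is a homogeneous
distance. All such distances are equivalent, so this choice only affects
constants. We have $|\pi_1(x)|\le\|x\|$, with equality on $H_1$. Open balls are
denoted by $B_{x,r}$. A set is \emph{$r$-separated} if its points are at mutual
distance at least $r$. For $r\le R$, a ball of radius $R$ contains at most
$C(R/r)^Q$ such points.

As in \cite{MS}, h-convex functions are assumed measurable, and so they are
locally Lipschitz \cite{Ric}. We use the following results from
\cite[Section 3]{MS}. The set $\der_Hu(x)$ is nonempty, compact and convex. The map
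$\der_Hu$ is upper semicontinuous. The one-sided directional derivative is given by
\begin{equation}\label{dirder}
u'(x,h)=\max_{p\in\der_Hu(x)}\lan p,h\ran,\qquad h\in H_1 .
\end{equation}

For a unit vector $e\in H_1$ put
\[
q(x,R,e)=\frac{u(x\cdot Re)-u(x)}R .
\]
This is nondecreasing in $R$, and $u'(x,e)\le q(x,R,e)\le u'(x\cdot Re,e)$. By
homogeneity and continuity of the group law there is a nondecreasing function
$\omega$, depending only on $\G$, with $\omega(0^+)=0$ and
\begin{equation}\label{modulus}
|q(x,R,e)-q(y,R,e')|\le\omega\big(d(x,y)/R+|e-e'|\big)
\end{equation}
for every $1$-Lipschitz $u$.

A \emph{$C^1_H$ submanifold of codimension $k$} is locally the zero set of an
h-differentiable map $\Phi$ into $\R^k$ whose horizontal gradient is continuous
and has rank $k$. Its tangent group at $x$ is
$\ker\nabla_H\Phi(x)\oplus H_2\oplus\cdots\oplus H_\iota$. It is of class
$C^{1,\alpha}_H$ if $\nabla_H\Phi$ can be taken $\alpha$-H\"older continuous. We
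need a special case of Whitney's extension theorem, see \cite[Theorem 5.2]{FSSC}
and, for arbitrary step, \cite{VP}.

\begin{teo}\label{whitney}
Let $K\subset\G$ be compact and let $L(x):H_1\to\R^k$ be linear maps depending
continuously on $x\in K$. If $L(x)\pi_1(x^{-1}y)=o(d(x,y))$ uniformly for
$x,y\in K$, then there is $\Phi\in C^1_H(\G,\R^k)$ with $\Phi=0$ and
$\nabla_H\Phi=L$ on $K$.
\end{teo}

Finally, let $\F$ be the free stratified group of step $\iota$ with orthonormal
generators $Y_0,\dots,Y_m$. Let $\mathbf t:\F\to\R$ be the homomorphism given by
the $Y_0$ coordinate. Let $\mathcal A$ be the set of endpoints of broken lines in
$\F$ that start at the origin, are defined on $[0,1]$, and have velocities in
$\{Y_0,Y_0+Y_1,\dots,Y_0+Y_m\}$.

\begin{lem}\label{krener}
There are $\xi_*\in\mathcal A$ and $c_0\in(0,1]$ such that
$\zeta^{-1}\xi\,\zeta\,\xi_*\in\mathcal A$ whenever $\|\zeta\|\le4$,
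$\|\xi\|\le2c_0$ and $\mathbf t(\xi)=0$.
\end{lem}

\begin{proof}
Let $\mathcal A'$ be defined like $\mathcal A$, but with any positive duration.
Krener's theorem \cite[Theorem 8.1]{AS} states that the set attainable with a
bracket generating family of vector fields has nonempty interior. Hence
$\mathcal A'$ has an interior point $\xi_*$. The set $\mathcal A'$ is invariant
under dilations, and $\mathbf t$ equals the duration. So we may assume
$\mathbf t(\xi_*)=1$, and $\mathcal A=\mathcal A'\cap\{\mathbf t=1\}$. It remains
to note that $\zeta^{-1}\xi\zeta\to0$ as $\xi\to0$, uniformly for $\|\zeta\|\le4$.
\end{proof}

\section{A monotone action and the h-subdifferential}\label{action}

In this section $u$ is h-convex and $1$-Lipschitz on $B_{0,2}$. We fix $T\ge2$ and
put
\[
\Lambda=2T+4,\qquad R_0=\frac1{100\Lambda}.
\]
Constants depend only on $\G$ and $T$. The points $x,y$ lie in $B_{0,3/2}$, and
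$w\in H_1$ satisfies $|w|\le T$.

A broken line is \emph{admissible} if it starts in $B_{0,3/2}$, has duration at
most $10R_0$, and satisfies $|\dot\gamma|\le\Lambda$. It then stays in $B_{0,2}$.
Its mean velocity, variance and action are
\[
v_\gamma(t)=\frac1t\int_0^t\dot\gamma,\qquad
\Var_\gamma(t)=\int_0^t|\dot\gamma(s)-v_\gamma(t)|^2\,ds,
\]
\[
A_\gamma(t)=u(\gamma(t))-u(\gamma(0))-\Var_\gamma(t)-\frac t2\,|v_\gamma(t)-w|^2 .
\]
Differentiation gives $\Var_\gamma'=|\dot\gamma-v_\gamma|^2$ and
\begin{equation}\label{Aprime}
A_\gamma'=(u\circ\gamma)'-\tfrac12|\dot\gamma-w|^2-\tfrac12|\dot\gamma-v_\gamma|^2 .
\end{equation}
For $0<R\le10R_0$ we define
\[
f(x,R,w)=\sup\big\{A_\gamma(R)/R:\ \gamma\text{ admissible on }[0,R],\ \gamma(0)=x\big\}.
\]

\begin{lem}\label{elem}
The function $f$ has the following properties.
\begin{enumerate}
\item It is continuous in $x$, and $-|w|\le f\le|w|+1$.
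\item If $A_\gamma(R)/R\ge f(\gamma(0),R,w)-1$, then $|v_\gamma(R)|\le\Lambda-1$.
\item The function $w\mapsto f+|w|^2/2$ is convex. If it is differentiable at $w$
and $|w|<T$, then $v_\gamma(R)\to w+\nabla_wf$ along every maximizing sequence.
\end{enumerate}
\end{lem}

\begin{proof}
Continuity follows by left translating the paths. The segment with velocity $w$
gives $f\ge-|w|$. Write $v=v_\gamma(R)$ and $s=|v-w|$. Since
$|\dot\gamma|\le|v|+|\dot\gamma-v|^2+\frac14$, we have
\[
A_\gamma(R)/R\le|w|+\tfrac14+s-\tfrac12s^2\le|w|+1 .
\]
If the left side is at least $-|w|-1$, then $(s-1)^2\le4|w|+4$. Hence
$s\le|w|+3$, which gives (2). Finally $A_\gamma(R)/R+|w|^2/2$ is affine in $w$,
with gradient $v$. So every limit of mean velocities along a maximizing sequence
is a subgradient of the supremum.
\end{proof}

\begin{lem}[Monotonicity]\label{mono}
Let $R_1\le10R_0$ and let $\gamma$ be admissible, with $\gamma(0)=x$ and duration
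less than $R_1$. Put
\[
\tau=R_1-t,\qquad D(t)=t\,f(x,R_1,w)-A_\gamma(t),\qquad g=D'+D/\tau ,
\]
so that $(D/\tau)'=g/\tau$. Then:
\begin{enumerate}
\item $g\ge0$ and $D(t)\ge\tau\Var_\gamma(t)/(2R_1)$. In particular $f(x,R,w)$ is
nondecreasing in $R$.
\item The function $\tau g$ is nonincreasing on each segment, and at each corner
\[
g(t^+)\le2g(t^-)+2|\dot\gamma(t^+)-\dot\gamma(t^-)|^2 .
\]
\end{enumerate}
\end{lem}

\begin{proof}
Fix $t>0$ and write $v=v_\gamma(t)$, $N=f(x,R_1,w)$. Let
$p\in\der_Hu(\gamma(t))$ and $|b|\le\Lambda$. Continue $\gamma|_{[0,t]}$ with
velocity $b$ up to time $R_1$. At time $s\ge t$ the mean velocity of the new path
is $b+(t/s)(v-b)$. Integrating \eqref{Aprime} and using \eqref{hsub}, we get
\[
R_1N\ge A_\gamma(t)+\tau\Big(\lan p,b\ran-\tfrac12|b-w|^2-\frac t{2R_1}|b-v|^2\Big).
\]
This is equivalent to
\begin{equation}\label{slack}
\sigma(p,b):=N+\frac{D(t)}\tau-\lan p,b\ran+\tfrac12|b-w|^2+\tfrac12|b-v|^2
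\ \ge\ \frac\tau{2R_1}|b-v|^2 .
\end{equation}
By \eqref{dirder} and \eqref{Aprime},
\[
g(t^+)=\min_p\sigma(p,\dot\gamma(t^+)),\qquad
g(t^-)=\max_p\sigma(p,\dot\gamma(t^-)),
\]
where $p$ ranges over $\der_Hu(\gamma(t))$. Thus \eqref{slack} gives $g\ge0$ and
$(D/\tau)'\ge\Var_\gamma'/(2R_1)$. Integration from $0$ proves (1).

On a segment, $(u\circ\gamma)'$ is nondecreasing and $|\dot\gamma-v_\gamma|$ is
nonincreasing. Hence $D$ is concave there, and $(\tau g)'=\tau D''\le0$. At a
corner, write $\sigma(p,b)=\sigma(p,b_0)+|b-b_0|^2$ with $b_0=(p+w+v)/2$. Since
$|b_0|\le\Lambda$, \eqref{slack} gives $\sigma(p,b_0)\ge0$. Therefore
$\sigma(p,b')\le2\sigma(p,b)+2|b'-b|^2$ for all $b,b'$, and (2) follows.
\end{proof}

\begin{lem}\label{lip}
For $R\le R_0$ we have $f(x,R,w)\le f(y,2R,w)+C\,d(x,y)/R$.
\end{lem}

\begin{proof}
As $f$ is bounded, we may assume $0<d(x,y)<R/2$. Join $y$ to $x$ by a unit speed
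broken line of length $s\le2d(x,y)$, and then follow an admissible $\gamma$ on
$[0,R]$ that starts at $x$. The action has the form
\[
A_\gamma(t)=u(\gamma(t))-u(\gamma(0))-\int_0^t|\dot\gamma-w|^2
+\frac1{2t}\Big|\int_0^t(\dot\gamma-w)\Big|^2 .
\]
All velocities are bounded, so the action of the concatenation is at least
$A_\gamma(R)-Cs$. Thus $(R+s)f(y,R+s,w)\ge Rf(x,R,w)-Cs$, and monotonicity
concludes the proof.
\end{proof}

The next proposition is the central step.

\begin{prop}\label{onesided}
Let $R\le R_0$ and let $\gamma$ be admissible on $[0,R]$, with $\gamma(0)=x$.
Suppose that $v=v_\gamma(R)$ satisfies $|v|\le\Lambda-1$, and put
$\mathcal D=Rf(x,10R,w)-A_\gamma(R)$. Then for every $y$ and for
$\ell\in\{2R,3R\}$,
\begin{multline}\label{one}
u(y)-u(x)-\lan v-w,\pi_1(x^{-1}y)\ran\\
\ge\ell\big(f(x,10R,w)-f(y,10R,w)\big)-C\Big(\frac{d(x,y)^2}R+\mathcal D\Big).
\end{multline}
\end{prop}

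\begin{proof}
Assume $x\ne y$, and put
\[
a=\pi_1(x^{-1}y),\qquad \theta=(\mathcal D/R)^{1/2}+d(x,y)/(c_0R).
\]
It suffices to prove \eqref{one} with the error $C\theta^2R$. Since
$d(x,y)\le\theta R$, this is trivial if $\theta>1$. So let $\theta\le1$.

\emph{Step 1: a good time.} We apply Lemma~\ref{mono} with $R_1=10R$. It gives
$\int_0^Rg\le\frac{10}9\mathcal D$ and $\Var_\gamma(R)\le\frac{20}9\mathcal D$,
and it shows that $D/\tau$ is nondecreasing. Hence there is $t_0\in(0,R)$, not a
corner, with
\begin{equation}\label{goodtime}
g(t_0)+|\dot\gamma(t_0)-v|^2\le4\theta^2,\qquad D(t_0)\le2\theta^2R .
\end{equation}
Let $\gamma_0$ be the broken line on $[0,\ell-R]$ that equals $\gamma$ up to time
$t_0$ and has velocity $v$ afterwards.

\emph{Step 2: two paths that meet.} Let $e_1,\dots,e_m$ be an orthonormal basis of
$H_1$. Since $\F$ is free, there is a homomorphism $\Pi:\F\to\G$ with
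\[
\Pi(Y_0)=Rv,\qquad \Pi(Y_i)=R\theta e_i\quad(1\le i\le m).
\]
After multiplying time by $R$, it maps a broken line with velocity
$Y_0+\sum c_iY_i$ to one with velocity $v+\theta\sum c_ie_i$. Lifting $\gamma_0$
in this way, we find $\zeta\in\F$ with $\gamma_0(\ell-R)=x\,\Pi(\zeta)$ and
\[
\|\zeta\|\le2+\frac1{R\theta}\int_0^R|\dot\gamma-v|\le4 .
\]
Next we lift a broken line from $y$ to $x$ of length at most $2d(x,y)$, using only
$Y_1,\dots,Y_m$. This gives $\xi\in\F$ with $\Pi(\xi)=y^{-1}x$, $\mathbf t(\xi)=0$
and $\|\xi\|\le2c_0$. By Lemma~\ref{krener},
$\xi'=\zeta^{-1}\xi\zeta\xi_*\in\mathcal A$, and
\[
y\,\Pi(\zeta)\,\Pi(\xi')=x\,\Pi(\zeta)\,\Pi(\xi_*).
\]

Fix once and for all a broken line realizing $\xi_*\in\mathcal A$. Let $\gamma_1$
be $\gamma_0$ followed by the image of this line. Let $\gamma_2$ be the left
translate of $\gamma_0$ starting at $y$, followed by the image of a line realizing
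$\xi'$. Both paths are admissible on $[0,\ell]$, they have the same endpoint, and
\begin{equation}\label{energy}
\int_0^\ell|\dot\gamma_i-v|^2\le\Var_\gamma(R)+\theta^2R\le4\theta^2R,\qquad i=1,2 .
\end{equation}

\emph{Step 3: comparison of actions.} From time $t_0$ on, the number of corners of
$\gamma_1$ is bounded by a constant depending only on $\G$. At each of them the
velocity jumps by at most $2\theta$. Apply Lemma~\ref{mono} to $\gamma_1$, again
with $R_1=10R$. Its functions $D$ and $g$ agree with those of $\gamma$ before
$t_0$. By part (2) and \eqref{goodtime}, $g\le C\theta^2$ on $(t_0,\ell)$. Hence
$D(\ell)\le C\theta^2R$, that is,
\[
A_{\gamma_1}(\ell)\ge\ell f(x,10R,w)-C\theta^2R .
\]
On the other hand, $A_{\gamma_2}(\ell)\le\ell f(y,10R,w)$ by monotonicity.

The endpoints coincide, so $v_{\gamma_2}(\ell)=v_{\gamma_1}(\ell)-a/\ell$.
Therefore
\begin{multline*}
A_{\gamma_2}(\ell)-A_{\gamma_1}(\ell)=u(x)-u(y)+\lan v_{\gamma_1}(\ell)-w,a\ran
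-\frac{|a|^2}{2\ell}\\
+\Var_{\gamma_1}(\ell)-\Var_{\gamma_2}(\ell).
\end{multline*}
By \eqref{energy}, $\Var_{\gamma_2}(\ell)\le4\theta^2R$ and
$|v_{\gamma_1}(\ell)-v|\le2\theta$. Also $|a|\le\theta R$. So the right side is at
least $u(x)-u(y)+\lan v-w,a\ran-C\theta^2R$, and \eqref{one} follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{frechet}]
After a translation, a dilation and a multiplication of $u$ by a constant, we are
in the setting of this section. Put $K=\der_Hu(x)$ and
\begin{equation}\label{fzero}
f(x,0,w)=\max_{p\in K}\big(\lan p,w\ran+\tfrac12|p|^2\big),
\end{equation}
and let $p_w$ be a maximizer. The segment $\gamma$ from $x$ with velocity $w+p_w$
satisfies $A_\gamma(R)\ge Rf(x,0,w)$.

Conversely, consider admissible paths of duration $R$ starting at $y$, with
$y\to x$ and $R\to0$. By \eqref{dirder}, \eqref{Aprime} and the upper
semicontinuity of $\der_Hu$, the derivative of their action is at most
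\[
\sup_{b\in H_1}\ \max_{p\in K}\big(\lan p,b\ran-\tfrac12|b-w|^2\big)+o(1)=f(x,0,w)+o(1).
\]
Thus $f(y,R,w)\le f(x,0,w)+o(1)$. In particular $f(x,R,w)$ decreases to
$f(x,0,w)$ as $R\to0$.

Fix $\theta>0$ and apply Proposition~\ref{onesided} to the segment $\gamma$, with
$R=d(x,y)/\theta$. As $y\to x$ we have $\mathcal D=o(R)$ and
$f(x,10R,w)-f(y,10R,w)\ge-o(1)$. So for $p=p_w$ the lower limit in \eqref{fre} is
at least $-C\theta$. Letting $\theta\to0$, we obtain \eqref{fre} for $p_w$.

The vectors satisfying \eqref{fre} form a closed convex set $K'$. For a unit
vector $e$ and $w=Te$ we have
$\lan p_w,e\ran\ge\max_{p\in K}\lan p,e\ran-1/(2T)$. Since $T$ is arbitrary,
$K\subset K'$.
\end{proof}

We now average in $w$. Fix a smooth even probability density $\varphi$ supported in
the unit ball of $H_1$. For $|w|\le T-1$ and $0\le R\le10R_0$ put
\[
\tilde f(x,R,\cdot)=f(x,R,\cdot)*\varphi,\qquad P(x,R,w)=\nabla_w\tilde f(x,R,w).
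\]
The gradient of \eqref{fzero} lies in $K$ almost everywhere, so
\begin{equation}\label{Pzero}
P(x,0,w)\in\der_Hu(x).
\end{equation}
Our monotone quantity and its drop are
\[
E(x,R)=\int_{|w|\le T}f(x,R,w)\,dw+\int_{|e|=1}q(x,R,e)\,de,
\]
\[
\Delta(x,R)=E(x,10R)-E(x,R),
\]
with $q(x,0,e)=u'(x,e)$. Both integrands are bounded and nondecreasing in $R$. For
$R>0$ they are continuous in $x$.

\begin{prop}[Two point inequality]\label{twopoint}
Let $0<R\le R_0$, $0\le R'\le R$ and $|w|\le T-1$. Write $d=d(x,y)$ and
$\Delta=\Delta(x,R)+\Delta(y,R)$. Then
\begin{gather}
|P(x,R,w)-P(x,R',w)|\le C\big(E(x,R)-E(x,R')\big),\label{Pa}\\
|P(x,R,w)-P(y,R,w)|\le C\,(d/R+\Delta),\label{Pb}\\
\big|u(y)-u(x)-\lan P(x,R,w),\pi_1(x^{-1}y)\ran\big|\le C\,(d^2/R+R\Delta).\label{Pc}
\end{gather}
\end{prop}

\begin{proof}
Differences of $P$ are bounded by the $L^1(dw)$ norms of the corresponding
differences of $f$. Hence \eqref{Pa} follows from monotonicity, and \eqref{Pb}
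follows from Lemma~\ref{lip} applied in both directions.

Put
\[
U=u(y)-u(x)-\lan P(x,R,w),\pi_1(x^{-1}y)\ran,\qquad
I=\tilde f(x,10R,w)-\tilde f(y,10R,w).
\]
For almost every $w'$, apply Proposition~\ref{onesided} along a maximizing sequence
for $f(x,R,w')$. By Lemma~\ref{elem}, $v-w'$ tends to $\nabla_wf(x,R,w')$. Also
$\mathcal D$ tends to $R\big(f(x,10R,w')-f(x,R,w')\big)$. Integrating against
$\varphi(w-w')$, we get
\[
U\ge\ell I-C(d^2/R+R\Delta).
\]
Now exchange $x$ and $y$, and use \eqref{Pb} together with
$d\Delta\le C(d^2/R+R\Delta)$. This gives $U\le\ell I+C(d^2/R+R\Delta)$. Both
bounds hold for $\ell=2R$ and for $\ell=3R$. Since $U=3(U-2RI)-2(U-3RI)$,
inequality \eqref{Pc} follows.
\end{proof}

\section{A packing estimate for flat sets}\label{packing}

This section does not involve convexity. We say that a linear map $H_1\to\R^k$ is
\emph{normalized} if its $k$ rows are orthonormal.

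\begin{prop}\label{reif}
Let $\lambda\ge10$ and $r_j=\lambda^{-j}$. There are $\eta>0$ and $C$, depending
only on $\G$ and $\lambda$, with the following property. Let
$S_0\supset S_1\supset\cdots$ be finite subsets of $\G$, empty for $j>J$, with
$\diam S_0<1$. Let $L_*$ be normalized. For $x\in S_j$ let linear maps
$L_{x,j}:H_1\to\R^k$ and numbers $\beta_j(x)\ge0$ be given, with
\begin{equation}\label{H1}
|L_{x,j}-L_*|\le\eta,\qquad\sum_{i=0}^j\beta_i(x)^2\le\eta^2 .
\end{equation}
Suppose that
\begin{equation}\label{H2}
|L_{x,i}-L_{y,j}|+\frac{|L_{x,i}\,\pi_1(x^{-1}y)|}{r_i}\le\beta_i(x)+\beta_j(y)
\end{equation}
whenever $x\in S_i$, $y\in S_j$, $|i-j|\le1$ and $d(x,y)\le20\max(r_i,r_j)$.

Call $x\in S_j$ \emph{porous at level $j$} if there is $z\in\G$ with
\begin{equation}\label{porous}
d(x,z)\le r_j/2,\qquad L_{x,j}\,\pi_1(x^{-1}z)=0,\qquad d(z,S_{j+2})\ge10r_{j+2}.
\end{equation}
If each $\mathcal T_j$ is a $2r_j$-separated set of points porous at level $j$,
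then
\[
\sum_j\#\mathcal T_j\;r_j^{Q-k}\le C .
\]
\end{prop}

The distance from the empty set is infinite, so all points of $S_J$ are porous at
level $J$.

\begin{proof}
We may assume $S_0\neq\emptyset$. We construct maps $F_j:\G\to\R^k$ whose zero sets
approximate $S_j$. We then show that a weighted measure of these zero sets
decreases with $j$.

\emph{Step 1: the maps $F_j$.} Let $Z_j$ be a maximal $r_j$-separated subset of
$S_j$, the sets $Z_j$ being regarded as disjoint index sets. For $\alpha\in Z_j$
let $x_\alpha$ minimize $\beta_j$ on $S_j\cap B_{\alpha,5r_j}$, and put
\[
b_\alpha=\beta_j(x_\alpha),\qquad
\ell_\alpha(z)=L_{x_\alpha,j}\,\pi_1(x_\alpha^{-1}z).
\]
Choose smooth functions $\chi_\alpha\ge0$, supported in $B_{\alpha,3r_j}$, such
that $\sum_{Z_j}\chi_\alpha\le1$, with equality where $d(\cdot,S_j)<r_j$. Choose
smooth $\psi_\alpha$ with values in $[0,1]$, supported in $B_{\alpha,4r_j}$ and
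equal to $1$ on $B_{\alpha,3r_j}$. These balls have bounded overlap. So we can
arrange that derivatives of $\chi_\alpha$ and $\psi_\alpha$ along unit fields of
$V_s$ are at most $Cr_j^{-s}$. Put
\[
B_j^2=\sum_{\alpha\in Z_j}b_\alpha^2\psi_\alpha^2,\qquad
\Theta_j^2=\sum_{i=0}^j2^{i-j}B_i^2 .
\]
Then $B_j$ and $\Theta_j$ are at most $C\eta$, and
$|\nabla_HB_j^2|\le C\eta B_j/r_j$.

The set $Z_0$ is a single point $\alpha_0$. Define
\[
F_0=\ell_{\alpha_0},\qquad
F_j=F_{j-1}+\sum_{\alpha\in Z_j}\chi_\alpha\,(\ell_\alpha-F_{j-1}).
\]
Fix $j\ge1$. For $t\in[0,1]$ let $F^t=F_{j-1}+t\dot F$, where
$\dot F=F_j-F_{j-1}$.

Let $z\in\supp\chi_\alpha$ for some $\alpha\in Z_j$. Then $d(z,S_{j-1})<r_{j-1}$.
Hence near $z$ the map $F^t$ is a convex combination, with smooth coefficients, of
those $\ell_\alpha$ with $\alpha\in Z_j\cup Z_{j-1}$ and $z\in\supp\chi_\alpha$.
For two such indices we have $\psi_\alpha(z)=\psi_{\alpha'}(z)=1$ and
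$d(x_\alpha,x_{\alpha'})\le16\,r$, where $r$ is the larger of their two scales.
Thus \eqref{H2} gives
\[
|\ell_\alpha(z)-\ell_{\alpha'}(z)|\le C\Theta_j(z)\,r_j .
\]
The fields of $V_2$ annihilate every $\ell_\alpha$. Therefore at $z$
\begin{equation}\label{Fest}
|\dot F|\le C\Theta_jr_j,\qquad|\nabla_{V_2}F^t|\le C\Theta_j/r_j,\qquad
|\nabla_HF^t-L_*|\le C\eta .
\end{equation}
Outside these supports $F^t=F_{j-1}$. So by induction the last bound holds on all
of $\G$, with a constant independent of $j$.

Let $X_1,\dots,X_k\in V_1$ correspond to the rows of $L_*$. For small $\eta$ the
determinant $\cJ^t=\det(X_1F^t,\dots,X_kF^t)$ lies in $[\frac12,2]$.

\emph{Step 2: a decreasing mass.} Let $\phi\ge0$ be a smooth function on $\R^k$
with integral $1$ and small support, to be specified in Step 3. Let $\cJ_i$ be
$\cJ^t$ with the $i$-th column replaced by $\dot F$. For $i<l$, let $\cJ_{il}$ be
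$\cJ_i$ with the $l$-th column replaced by $[X_i,X_l]F^t$. Then
\begin{equation}\label{flux}
\der_t\big(\phi(F^t)\cJ^t\big)=\sum_iX_i\big(\phi(F^t)\cJ_i\big)-\phi(F^t)\sum_{i<l}\cJ_{il}.
\end{equation}
Indeed, the terms containing $\nabla\phi$ cancel by Cramer's rule,
$\cJ^t\dot F=\sum_i\cJ_i\,X_iF^t$. The terms containing $X_i\dot F$ are the same on
both sides. The terms containing $X_iX_lF^t$ and $X_lX_iF^t$ combine into
$\cJ_{il}$.

Fix a smooth cutoff $\Psi_0\ge0$, supported in $B_{\alpha_0,6}$ and equal to $1$ on
$B_{\alpha_0,5}$. For a constant $M$ to be chosen, put
\[
\Psi^t=\Psi_0\exp\Big(-M\sum_{i=1}^{j-1}\Theta_i^2-Mt\,\Theta_j^2\Big).
\]
The exponent is a combination of $B_0^2,\dots,B_j^2$ with coefficients in
$[-2M,0]$. Moreover $B_i\le2^{(j-i)/2}\Theta_j$. So on $B_{\alpha_0,5}$, which
contains the support of $\dot F$,
\[
|\nabla_H\Psi^t|\le CM\eta\,\Psi^t\sum_{i\le j}\frac{B_i}{r_i}
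\le CM\eta\,\Psi^t\,\frac{\Theta_j}{r_j}.
\]
Multiply \eqref{flux} by $\Psi^t$, integrate by parts and use \eqref{Fest}. We
obtain
\[
\frac d{dt}\int\Psi^t\phi(F^t)\cJ^t
\le\int\Psi^t\phi(F^t)\,\Theta_j^2\Big(-\frac M2+C_1(1+M\eta)\Big),
\]
with $C_1$ depending only on $\G$ and $\lambda$. For $M=4C_1$ and $\eta\le1/M$ the
right side is nonpositive. Since $F_0$ is affine with gradient close to $L_*$, we
have $\int\Psi_0\,\phi(F_0)\le C$ independently of $\phi$. Running through
$j=1,\dots,J$, we conclude that
\begin{equation}\label{mass}
\int\Psi\,\phi(F_J)\le C,\qquad\text{where }\
\Psi=\Psi_0\exp\Big(-M\sum_{i=1}^J\Theta_i^2\Big).
\end{equation}

\emph{Step 3: each porous point carries mass.} Let $x\in\mathcal T_j$, let $z$ be
as in \eqref{porous}, and put $r=r_{j+2}$. On the ball $B_{z,r}$ the following
hold.

For $i\ge j+2$, all $\chi_\alpha$ and $\psi_\alpha$ with $\alpha\in Z_i$ vanish.
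For $i\le j$, if $\alpha\in Z_i$ and $\psi_\alpha$ does not vanish identically on
the ball, then $d(\alpha,x)<5r_i$. The choice of $x_\alpha$ then gives
$b_\alpha\le\beta_i(x)$. Finally $B_{j+1}\le C\eta$. So \eqref{H1} yields
$\sum_i\Theta_i^2\le2\sum_iB_i^2\le C\eta^2$, and hence $\Psi\ge c>0$ on $B_{z,r}$.

On the same ball $F_J=F_{j+1}$. This is a convex combination of maps $\ell_\alpha$
with $\alpha\in Z_j\cup Z_{j+1}$ and $d(x_\alpha,x)\le9r_j$. By \eqref{H2} and
\eqref{porous}, each of them is bounded by $C\eta r$ at $z$. Together with
\eqref{H1} this shows that
\[
\Phi(y)=r^{-1}F_J(z\,\delta_ry)\qquad\text{satisfies}\qquad
\|\Phi-L_*\pi_1\|_{C^1(B_{0,1})}\le C\eta,
\]
where $C^1$ is meant in the Euclidean sense.

Use orthonormal coordinates $y=(a,n)$ with $a=L_*\pi_1(y)$. Choose $c_1>0$,
depending only on $\G$, such that $\{|a|\le c_1,\ |n|\le c_1\}\subset B_{0,1}$. For
small $\eta$ and $|n|\le c_1$, the map $a\mapsto\Phi(a,n)$ on $\{|a|\le c_1\}$ has
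Jacobian at most $2$. Its image contains the ball of radius $c_1/2$ about the
origin. Take $\phi$ supported in the ball of radius $c_1r_{J+2}/2$. The change of
variables formula and Fubini's theorem give
\[
\int_{B_{z,r}}\Psi\,\phi(F_J)\ge c\,r^Q\int_{B_{0,1}}\phi(r\Phi(y))\,dy\ge c'\,r_j^{Q-k}.
\]

The balls $B_{z,r}$ coming from one $\mathcal T_j$ are disjoint. A ball coming from
a level $j'\ge j+2$ lies within distance $r_{j+2}$ of $S_{j+2}$, so it misses all
those of level $j$. Thus each point lies in at most two of the balls, and
\eqref{mass} concludes the proof.
\end{proof}

\section{Size and regularity of singular sets}\label{singular}

We return to the setting of Section~\ref{action}, with $\ep\in(0,1]$ fixed and
\[
T=1+10/\ep .
\]
Unless otherwise stated, constants depend only on $\G$ and $\ep$.

\begin{lem}\label{span}
Let $x_0\in\Sigma^k_{\ep,r}(u)$ and $r\le R_*\le R_0$, or let
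$x_0\in\Sigma^k_\ep(u)$ and $R_*=0$. There are vectors $w_1,\dots,w_k$ with
$|w_i|\le T-1$ and a $k\times k$ matrix $M$ with $|M|\le C$ such that, setting
\[
L(x,R)h=M\big(\lan P(x,R,w_i)-P(x,R,-w_i),h\ran\big)_{1\le i\le k},
\]
the map $L(x_0,R_*)$ is normalized.
\end{lem}

\begin{proof}
We omit $(x_0,R_*)$ from the notation and put $T'=T-1$. First let $R_*>0$ and let
$e\in W_{x_0}$ be a unit vector. Segments give
$f(\pm T'e)\ge T'q(x_0,r,\pm e)$. Since $f+|w|^2/2$ is convex, Jensen's inequality
gives $\tilde f\ge f-\frac12$. Also $\tilde f(0)\le2$ by Lemma~\ref{elem}. Hence
\[
\int_0^{T'}\lan P(te)-P(-te),e\ran\,dt
=\tilde f(T'e)+\tilde f(-T'e)-2\tilde f(0)\ge T'\ep-5=5 .
\]
The same holds for $R_*=0$ by passing to the limit, with $W_{x_0}$ parallel to the
disc. So $\lan P(w)-P(-w),e\ran\ge\ep/2$ for some $|w|\le T'$.

We choose the $w_i$ one after another, each time taking $e\in W_{x_0}$ orthogonal
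to the vectors $P(w_l)-P(-w_l)$ already found. Each of the resulting $k$ vectors
has norm at most $C$ and distance at least $\ep/2$ from the span of the previous
ones. The Gram-Schmidt process gives $M$.
\end{proof}

Clearly $L$ satisfies \eqref{Pa} and \eqref{Pb} in place of $P$. Subtracting
\eqref{Pc} for $-w_i$ from \eqref{Pc} for $w_i$ eliminates $u$ and gives
\begin{equation}\label{flat}
|L(x,R)\,\pi_1(x^{-1}y)|\le C\Big(\frac{d(x,y)^2}R+R\Delta(x,R)+R\Delta(y,R)\Big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{cover}]
For $E_0\in\R$, let $\cN(E_0)\in[0,\infty]$ be the least constant such that
\[
\#S\le\cN(E_0)\,(\rho/r)^{Q-k}
\]
for all $u$ as in the statement, all $0<r\le\rho\le R_0$, and all $r$-separated
sets $S\subset\Sigma^k_{\ep,r}(u)$ with $\diam S\le\rho$ and $E(\cdot,\rho)\le E_0$
on $S$. We will find $\nu>0$ and $C$ such that
\begin{equation}\label{rec}
\cN(E_0)\le C\big(1+\cN(E_0-\nu)\big)\qquad\text{for all }E_0 .
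\end{equation}
Since $|E|$ is bounded, $\cN$ vanishes for very negative $E_0$ and is constant for
large $E_0$. So \eqref{rec} implies that $\cN$ is bounded. The theorem then follows
by splitting $B_{0,1}$ into boundedly many sets of diameter at most $R_0$ and
taking maximal $r$-separated subsets. The case $r>R_0$ is trivial.

\emph{Step 1: parameters.} Put $\kappa=\ep/100$ and fix $\lambda\ge120$ with
$\omega(120/\lambda)\le\kappa$. Let $\eta$ be given by Proposition~\ref{reif}. A
large integer $n_0\ge2$ and a small $\nu\le\lambda^{-2}$ will be chosen below,
depending only on $\G$ and $\ep$. Put
\[
r_j=\lambda^{-n_0-j}\rho,\qquad j\ge-n_0 .
\]
Splitting $S$ into boundedly many parts, we may assume $\diam S\le r_0/6$. If
$r_0<r$, then $\#S\le1$. Otherwise let $J$ be the largest index with $r_J\ge r$,
and put
\[
S_j=\{x\in S:\ E(x,r_j)>E_0-\nu\}\quad(0\le j\le J),\qquad S_j=\emptyset\quad(j>J).
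\]
These sets are nested, and
\begin{equation}\label{drop}
E(x,\rho)-E(x,r_j)\le\nu\qquad\text{for }x\in S_j .
\end{equation}
If $S_0=\emptyset$, then $\#S\le\cN(E_0-\nu)(r_0/r)^{Q-k}$ and we are done.
Otherwise fix $x_0\in S_0$. Take $L$ from Lemma~\ref{span} with
$R_*=\rho/\lambda$, and put
\[
L_*=L(x_0,R_*),\qquad L_{x,j}=L(x,r_j).
\]
By \eqref{Pa}, \eqref{Pb} and \eqref{drop}, for $x\in S_j$ we have
\begin{equation}\label{close}
|L_{x,j}-L_*|\le C(\lambda^{-n_0}+\nu).
\end{equation}

\emph{Step 2: square summable flatness.} Let $x\in S_j$. Call an integer
$n\in[0,j+n_0-1]$ \emph{good} for $(x,j)$ if
\begin{equation}\label{good}
\Delta(x,r_{j-n})\le\lambda^{-2n}\qquad\text{and}\qquad
E(x,r_{j-n})-E(x,r_j)\le\lambda^{-n}.
\end{equation}
By \eqref{drop}, $0$ and $1$ are good. Let $n_j(x)$ be the largest $n$ such that
$0,\dots,n$ are all good.

Let $x\in S_i$ and $y\in S_j$, with $|i-j|\le1$ and $d(x,y)\le20\max(r_i,r_j)$. Put
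\[
l=\max\{i-n_i(x),\,j-n_j(y)\},\qquad R=r_l,\qquad\theta=r_i/R .
\]
Then $i-l$ is good for $(x,i)$ and $j-l$ is good for $(y,j)$. Moreover
$\theta\le\lambda\big(\lambda^{-n_i(x)}+\lambda^{-n_j(y)}\big)$. By \eqref{Pa},
\eqref{Pb} and \eqref{good}, the four maps $L_{x,i}$, $L(x,R)$, $L(y,R)$, $L_{y,j}$
are within $C\theta$ of each other. By \eqref{flat},
\[
|L(x,R)\pi_1(x^{-1}y)|\le C(r_i^2/R+R\theta^2)\le C\theta r_i .
\]
Thus \eqref{H2} holds with $\beta_j(x)=C_2\lambda^{-n_j(x)}$, where $C_2$ does not
depend on $n_0$ or $\nu$.

Now fix $x\in S_j$. For each $i\in[0,j]$, either $n_i(x)=i+n_0-1$, or $n=n_i(x)+1$
violates one of the two conditions \eqref{good} for $(x,i)$. We estimate the
contribution of each case to $\sum_i\lambda^{-2n_i(x)}$.

The first case contributes at most $C\lambda^{-2n_0}$. Violations of the first
condition, grouped by $l=i-n$, contribute at most
\[
\lambda^2\sum_{l=1-n_0}^j\ \sum_{n:\ \lambda^{-2n}<\Delta(x,r_l)}\lambda^{-2n}
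\le C\sum_{l=1-n_0}^j\Delta(x,r_l)\le C\nu .
\]
Here we used $\Delta(x,r_l)\le E(x,r_{l-1})-E(x,r_l)$ and \eqref{drop}. Violations
of the second condition contribute at most
\[
\lambda^2\sum_{n\ge1}\lambda^{-n}\sum_i\big(E(x,r_{i-n})-E(x,r_i)\big)
\le\lambda^2\sum_{n\ge1}n\lambda^{-n}\nu\le C\nu .
\]
Hence $\sum_{i\le j}\beta_i(x)^2\le C(\lambda^{-2n_0}+\nu)$. In view of
\eqref{close}, conditions \eqref{H1} hold if $n_0$ is large and $\nu$ is small.
After a dilation by $1/r_0$, Proposition~\ref{reif} applies.

\emph{Step 3: singular points follow $S_j$ until they meet a porous point.} We
claim that, if $\nu$ is small, the following holds.
\begin{quote}
If $y\in S$, if $x\in S_j$ is not porous at level $j$, and if $d(x,y)\le r_j/6$,
then $d(y,S_{j+1})\le r_{j+1}/6$.
\end{quote}
Note that $j+2\le J$, since $x$ is not porous. Let $a$ be the component of
$\pi_1(x^{-1}y)$ orthogonal to $\ker L_{x,j}$. Put $R=|a|\le r_j/6$ and
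$z=ya^{-1}$. The point $z$, and the points $z\cdot Re$ for unit vectors
$e\in\ker L_{x,j}$, satisfy the first two conditions in \eqref{porous}. Hence all
of them are within $10r_{j+2}$ of $S_{j+2}$. If $R\le r_{j+1}/12$, this gives
\[
d(y,S_{j+1})\le r_{j+1}/12+10r_{j+2}\le r_{j+1}/6,
\]
as claimed. Suppose instead that $R>r_{j+1}/12$. Then $10r_{j+2}\le120R/\lambda$.
We derive a contradiction.

Put $H(e)=q(x_0,\rho,e)$. Let $K$ be the union of the sets $\der_Hu(y')$ over
$d(y',y)\le r_{j+2}$. By \eqref{modulus}, for all unit vectors $e$,
\begin{equation}\label{upper}
\lan p,e\ran\le H(e)+\kappa\qquad\text{for }p\in K .
\end{equation}
For $x'\in S_{j+2}$, the function $e\mapsto q(x',\rho,e)-q(x',R,e)$ is nonnegative
and has modulus of continuity $2\omega$. By \eqref{drop} its integral is at most
$\nu$. So for small $\nu$ it is at most $\kappa$ everywhere. Using \eqref{modulus}
twice, we get
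\begin{equation}\label{lower}
q(z',R,e)\ge H(e)-3\kappa\qquad\text{whenever }d(z',S_{j+2})\le10r_{j+2}.
\end{equation}

Consider on $H_1$ the seminorm
\[
|h|_K=\sup_{p\in K}\lan p,h\ran+\sup_{p\in K}\lan p,-h\ran .
\]
For a unit vector $e\in\ker L_{x,j}$ we have $q(z,R,e)+q(z\cdot Re,R,-e)=0$. So
\eqref{lower} gives $H(e)+H(-e)\le6\kappa$, and \eqref{upper} gives
$|e|_K\le8\kappa$. For $e=a/R$ and $p\in K$, \eqref{modulus} and \eqref{lower} give
\[
\lan p,-e\ran\le q(y,R,-e)+\kappa=-q(z,R,e)+\kappa\le-H(e)+4\kappa .
\]
With \eqref{upper} this yields $|e|_K\le5\kappa$. Therefore
$|e|_K\le13\kappa<\ep$ for every unit vector $e$ of $\ker L_{x,j}\oplus\R a$.

This space has dimension $m-k+1$, so it contains a unit vector $e$ of $W_y$. But
$r\le r_{j+2}$, and hence
\[
|e|_K\ge u'(y\cdot re,e)+u'\big(y\cdot(-re),-e\big)\ge q(y,r,e)+q(y,r,-e)\ge\ep .
\]
This contradiction proves the claim.

\emph{Step 4: counting.} For $y\in S$, let $j(y)\in[0,J]$ be the largest $j$ such
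that $d(y,S_i)\le r_i/6$ for all $i\le j$. By Step 3, $y$ is within $r_{j(y)}/6$ of
a point that is porous at level $j(y)$. Let $\mathcal T_j$ be a maximal
$2r_j$-separated set of points porous at level $j$. Then $\{y:\ j(y)=j\}$ is
covered by $\#\mathcal T_j$ balls of radius $3r_j$.

For $j=J$, each of these balls contains at most $C$ points of $S$, because
$r_J<\lambda r$. For $j<J$, the points with $j(y)=j$ do not belong to $S_{j+1}$, so
$E(y,r_{j+1})\le E_0-\nu$. They split into at most $C\,\#\mathcal T_j$ sets of
diameter at most $r_{j+1}$, and the definition of $\cN(E_0-\nu)$ applies to each of
these. Hence
\[
\#S\le C\big(1+\cN(E_0-\nu)\big)\sum_j\#\mathcal T_j\,(r_j/r)^{Q-k}
\le C\big(1+\cN(E_0-\nu)\big)(\rho/r)^{Q-k},
\]
by Proposition~\ref{reif}. This proves \eqref{rec}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The set $\Sigma^k(u)$ is a countable union of sets that take the form
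$\Sigma^k_\ep(u)$ after a translation, a dilation and a multiplication of $u$ by a
constant. So Theorem~\ref{cover} gives $\sigma$-finiteness. Applied with $k+1$, it
also gives $\cH^{Q-k}(\Sigma^{k+1}(u))=0$; this set is empty if $k=m$.

It remains to cover $\Sigma^k_\ep(u)$. This set has finite measure, and it is
relatively closed in $B_{0,1}$ by upper semicontinuity. By Egorov's theorem it is,
up to a null set, a countable union of compact sets $K$ on which $E(x,R)\to E(x,0)$
uniformly as $R\to0$.

Fix such a $K$ and a point $x_0\in K$. Take $L$ from Lemma~\ref{span} with $R_*=0$.
Uniformly on $K$ we have $\Delta(x,R)\to0$ and, by \eqref{Pa},
$L(x,R)\to L(x,0)$. In particular $L(\cdot,0)$ is continuous on $K$, and it has
rank $k$ near $x_0$. For fixed $\theta>0$, \eqref{flat} with $R=d(x,y)/\theta$
gives
\[
|L(x,0)\pi_1(x^{-1}y)|\le\big(C\theta+o(1)\big)\,d(x,y),
\]
uniformly as $d(x,y)\to0$ with $x,y\in K$. Since $\theta$ is arbitrary,
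Theorem~\ref{whitney} applies. It shows that a neighbourhood of $x_0$ in $K$ lies
on a $C^1_H$ submanifold $\{\Phi=0\}$ of codimension $k$, with
$\nabla_H\Phi=L(\cdot,0)$ on $K$. Finitely many such neighbourhoods cover $K$.

By \eqref{Pzero}, the rows of $L(x,0)$ lie in the span of
$\der_Hu(x)-\der_Hu(x)$. If $x\notin\Sigma^{k+1}(u)$ and the rank is $k$, they span
this space. This identifies the tangent group.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{example}]
Write the points of the Heisenberg group as $(z,t)\in H_1\times\R$, and fix a unit
vector $e\in H_1$. Choose a smooth compactly supported function $\chi\ge0$ that
vanishes on $\{t=0\}$ and equals $1$ on $\{|z|\le1,\ \frac14\le|t|\le1\}$. For a
large $A\ge1$, the function
\[
\psi(z,t)=A\big(\sqrt{1+|z|^2}-1\big)-\chi(z,t)
\]
has nonnegative horizontal Hessian. So it is h-convex, and it is also Lipschitz.

Let $s(t)=\operatorname{dist}(t,2\mathbb Z)-\frac12$, so that $s(t+1)=-s(t)$. With
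$r_j=2^{-3^j}$ and $c>0$, put
\[
g(t)=c\sum_{j\ge1}2^{-j}r_j\,s(t/r_j^2),\qquad
\lambda_i=c\sum_{j\ge1}2^{-j}\min\{2^ir_j,\ 2^{-i}/r_j\}\quad(i\ge0).
\]
Then $|g(t)-g(t')|\le\lambda_i2^{-i}$ for $|t-t'|\le4^{-i}$, and
$\sum_i\lambda_i\le3c$. We take $c=1/(6A)$ and
\[
\Gamma=\{(g(t)e,t):\ 0\le t\le1\}.
\]
For points $x,y\in\Gamma$ with parameters $t,t'$ we have
$x^{-1}y=\big((g(t')-g(t))e,\,t'-t\big)$. So $d(x,y)$ is comparable to
$|t-t'|^{1/2}$, and $\cH^2$ on $\Gamma$ is comparable to $dt$.

The function
\[
v(z,t)=|z|+2\sum_{i\ge0}\lambda_i2^{-i}\,\psi(2^iz,4^it)
\]
is h-convex and Lipschitz, with $v(0)=0$ and $v(z,0)\ge|z|$. If
$4^{-i-1}\le|t|\le4^{-i}$ and $|z|\le\lambda_i2^{-i}$, then
$v(z,t)\le2|z|-2\lambda_i2^{-i}\le0$. Hence $v(x^{-1}y)\le0$ for all
$x,y\in\Gamma$. Define
\[
u(y)=\sup_{x\in\Gamma}v(x^{-1}y).
\]
This function is h-convex and Lipschitz. It vanishes on $\Gamma$, and
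$u(xh)\ge|h|$ for $x\in\Gamma$ and $h\in H_1$. So $\der_Hu(x)$ contains the unit
disc for every $x\in\Gamma$, and $\Gamma\subset\Sigma^2(u)$.

Let $M$ be a $C^{1,\alpha}_H$ submanifold of codimension two. The Taylor inequality
for its defining map gives, locally,
$|\pi_1(x^{-1}y)|\le Cd(x,y)^{1+\alpha}$ for $x,y\in M$. Suppose that the set $I$
of parameters of $\Gamma\cap M$ has a density point. Since $|s|\ge\frac14$ on half
of each period, for every large $j$ there is $t$ near this point with
$t,\,t+r_j^2\in I$ and $|s(t/r_j^2)|\ge\frac14$. Then
\[
Cr_j^{1+\alpha}\ge|g(t+r_j^2)-g(t)|
\ge c\big(2^{-j-1}r_j-r_j^2/r_{j-1}-r_{j+1}\big)\ge c\,2^{-j-2}r_j ,
\]
which is impossible for large $j$. Hence $I$ is a null set.
\end{proof}

\end{document}
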